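\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\title{\bfseries The Brezis--Peletier problem for the $p$-Laplacian:
blow-up rates and concentration points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded domain. For every $1<p<n$,
we prove the $p$-Laplace analogues of the two conjectures of Brezis and
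Peletier that Han and Rey settled for $p=2$. Positive solutions of the
slightly subcritical problem, or of the Brezis--Nirenberg problem with
vanishing parameter, whose energy tends to that of one Talenti function
blow up at an interior critical point of the $p$-Robin function $\tau$.
We compute the exact blow-up rates, including the logarithmic rate at
$n=p^2$.

For least energy solutions, we show that the blow-up point minimizes
$\tau$, and we obtain sharp asymptotics for the best constants.

We also identify the concentration points of low energy extremals for
general integrands of critical growth, which may be discontinuous.
They are again the minimum points of $\tau$. On smooth domains, this
extends a theorem of Flucher, Garroni and M\"uller from $p=2$ to all
$1<p<n$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a dimension $n\ge2$ and an exponent $p\in(1,n)$. We write
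$E(u)=\int|\nabla u|^p\,dx$, $\sigma=|\mathbb S^{n-1}|$, and
\[
 s=\frac{np}{n-p},\quad q=\frac p{p-1},\quad \beta=\frac{n-p}p,\quad
 a=\frac{n-p}{p-1},\quad \Lambda=na^{p-1},\quad \gamma=\sigma a^{p-1}.
\]
Aubin~\cite{Aubin} and Talenti~\cite{Talenti} found the best constant
$S$ in the Sobolev inequality
\begin{equation}\label{eq:sobolev}
 S\|v\|_s^p\le E(v),\qquad v\in\D^{1,p}(\R^n).
\end{equation}
Equality holds exactly for the multiples and translates of the Talenti
functions
\[
 U_\lambda(x)=\lambda^{-\beta}U(x/\lambda),\qquad
 U(x)=(1+|x|^q)^{-\beta},\qquad\lambda>0,
\]
which solve $-\Delta_pU_\lambda=\Lambda U_\lambda^{s-1}$. Put
\[
 \mathsf A=\int_{\R^n}U^s,\qquad
 \mathsf E=E(U)=\Lambda\mathsf A,\qquad
 \mathsf H=-\frac1{\mathsf A}\int_{\R^n}U^s\log U,\qquad
 \mathsf L=\int_{\R^n}U^p.
\]
The last integral is finite exactly when $n>p^2$.

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary.
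No extremizer of~\eqref{eq:sobolev} belongs to $W_0^{1,p}(\Omega)$,
so the minimizers of nearby compact problems must concentrate.
The two classical examples lead to the equations
\begin{align}
 -\Delta_pu&=\Lambda u^{s-1-\eps},
   &&0<u\in W_0^{1,p}(\Omega),\tag{I}\label{eq:I}\\
 -\Delta_pu&=\Lambda u^{s-1}+\eps u^{p-1},
   &&0<u\in W_0^{1,p}(\Omega).\tag{II}\label{eq:II}
\end{align}
The problem is to find where, and how fast, the solutions concentrate
as $\eps\downarrow0$. The answer involves the Green function $G_y$ and
the $p$-Robin function $\tau$, defined by
\begin{equation}\label{eq:robin}
\begin{gathered}
 -\Delta_pG_y=\gamma\delta_y\ \text{ in }\Omega,\qquad
 G_y=0\ \text{ on }\partial\Omega,\\
 G_y(x)=|x-y|^{-a}-\tau(y)+o(1)\quad\text{as }x\to y.
\end{gathered}
\end{equation}
We show in Section~\ref{sec:robin} that $\tau$ is positive, is of class
$C^1$, and tends to $+\infty$ at $\partial\Omega$. Its minimum points
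are called the $p$-harmonic centers of $\Omega$, and we set
$\tau_\Omega=\min_\Omega\tau$.

For $p=2$, Atkinson--Peletier~\cite{AP} computed the blow-up rate
for~\eqref{eq:I} in a ball. Brezis--Peletier~\cite{BP} conjectured that,
in a general domain, solutions of~\eqref{eq:I} and~\eqref{eq:II} with
limiting energy $\mathsf E$ blow up at a critical point of $\tau$, at a
rate given by the value of $\tau$ there. Both conjectures were proved by
Han~\cite{Han} and Rey~\cite{Rey}. For least energy solutions the point
is a harmonic center; see Flucher--Wei~\cite{FW} for~\eqref{eq:I}, and
Takahashi~\cite{Takahashi} and Frank--K\"onig--Kova\v r\'ik~\cite{FKK}
for~\eqref{eq:II}. These works rely on tools particular to the Laplacian,
such as Green's representation formula, the Kelvin transform and
orthogonal decompositions in $H_0^1$.

For $p\ne2$, Knaap--Peletier~\cite{KP} treated~\eqref{eq:I} in a ball.
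In general domains, concentration of least energy solutions at a single
point was proved by Garc\'ia Azorero--Peral~\cite{GP}; see also
Palatucci~\cite{Palatucci}. More recently,
Angeloni--Esposito~\cite{AE} related the solvability of~\eqref{eq:II} in
low dimensions, where the parameter stays away from zero, to the regular
part of a Green function. To our knowledge, the theorems of Han and Rey
and the selection of a harmonic center have remained open in general
domains for $p\ne2$.

We begin with the two Brezis--Peletier statements.

\begin{theorem}[Sharp blow-up rates]\label{thm:rates}
Let $u_\eps$ be solutions of~\eqref{eq:I}, or of~\eqref{eq:II}, along a
sequence $\eps\downarrow0$, and suppose that
$\limsup E(u_\eps)\le\mathsf E$. Write
$M_\eps=\max u_\eps=u_\eps(x_\eps)$. Then $M_\eps\to\infty$ and, along a
subsequence, $x_\eps\to x_0\in\Omega$, where
\[
 \nabla\tau(x_0)=0,\qquad
 |\nabla u_\eps|^p\,dx\rightharpoonup\mathsf E\,\delta_{x_0},\qquad
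 M_\eps^{1/(p-1)}u_\eps\to G_{x_0}\ \text{ in }
 C^1_{\rm loc}(\overline\Omega\setminus\{x_0\}).
\]
In the case of~\eqref{eq:II}, necessarily $n\ge p^2$. Moreover, with
$c_1=\sigma/(\beta\mathsf A)$ and $c_2=\beta\gamma/\mathsf L$,
\begin{align*}
 \eps M_\eps^q&\to c_1\tau(x_0)&&\text{for~\eqref{eq:I}},\\
 \eps M_\eps^{(a-p)/\beta}&\to c_2\tau(x_0)
      &&\text{for~\eqref{eq:II} with }n>p^2,\\
 \eps\log M_\eps&\to(p-1)^2p^{p-1}\tau(x_0)
      &&\text{for~\eqref{eq:II} with }n=p^2.
\end{align*}
\end{theorem}

No convexity or symmetry of $\Omega$ is assumed. For $p=2$ and the unit
ball of $\R^3$, the first limit is the value $32/\pi$ of~\cite{BP}.
As in the original conjectures, the energy bound allows a single bubble;
we do not treat solutions with several bubbles.

Next consider the best constants
\[
 S_\eps^{\rm I}=\inf\frac{E(u)}{\|u\|_{s-\eps}^p},\qquad
 S_\eps^{\rm II}=\inf\frac{E(u)-\eps\|u\|_p^p}{\|u\|_s^p},
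\]
where $u$ ranges over $W_0^{1,p}(\Omega)\setminus\{0\}$. For small
$\eps>0$ the first infimum is attained by compactness, and the second is
attained if $n\ge p^2$; see Guedda--V\'eron~\cite{GV}. A suitable
multiple of a positive minimizer solves~\eqref{eq:I} or~\eqref{eq:II}.
We call it a least energy solution.

\begin{theorem}[Location and energy of least energy solutions]
\label{thm:least}
Let $u_\eps$ be least energy solutions of~\eqref{eq:I}, or
of~\eqref{eq:II} with $n\ge p^2$. Then Theorem~\ref{thm:rates} applies,
and $\tau(x_\eps)\to\tau_\Omega$. Moreover, with
$c_3=c_1\mathsf A^{-q/s}e^{1-q\mathsf H}$,
\begin{align*}
 S_\eps^{\rm I}&=S\Bigl(1+\frac{p-1}s\,\eps
       \log\frac{c_3\tau_\Omega}\eps\Bigr)+o(\eps),\\
 S-S_\eps^{\rm II}&\sim\frac{a-p}a\,\mathsf A^{-p/s}\mathsf L\,\eps
       \Bigl(\frac\eps{c_2\tau_\Omega}\Bigr)^{p/(a-p)}&&(n>p^2),\\
 \eps\log(S-S_\eps^{\rm II})&\to-(p-1)p^p\,\tau_\Omega&&(n=p^2).
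\end{align*}
\end{theorem}

A related problem arises for integrands that are not powers and may have
no Euler--Lagrange equation. Let $F:[0,\infty)\to[0,\infty)$ be upper
semicontinuous, with $F(t)\le Ct^s$. Put $F_\eps(t)=\eps^{-s}F(\eps t)$
and
\begin{align*}
 \Phi_\eps&=\sup\Bigl\{\int_\Omega F_\eps(u):
       0\le u\in W_0^{1,p}(\Omega),\ E(u)\le1\Bigr\},\\
 \Phi_0&=\sup\Bigl\{\int_{\R^n}F(v):
       0\le v\in\D^{1,p}(\R^n),\ E(v)\le1\Bigr\}.
\end{align*}
Flucher--M\"uller~\cite{FM} showed that the low energy extremals, that
is, the almost maximizers for $\Phi_\eps$, concentrate at a point of
$\overline\Omega$. Flucher's monograph~\cite{Flucher} develops the
$p$-Robin function and $p$-harmonic transplantation, which bound
$\Phi_\eps$ from below. For $p=2$, Flucher--Garroni--M\"uller~\cite{FGM}
proved the matching upper bound, also in nonsmooth domains, and deduced
that the point is a harmonic center. We know of no such upper bound for
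$p\ne2$. We prove it under the usual compactness condition
\begin{equation}\label{eq:F-condition}
 \max\Bigl\{\limsup_{t\downarrow0}\frac{F(t)}{t^s},\
 \limsup_{t\to\infty}\frac{F(t)}{t^s}\Bigr\}<S^{s/p}\Phi_0.
\end{equation}

\begin{theorem}[Concentration of low energy extremals]\label{thm:general}
Assume~\eqref{eq:F-condition}, and let $\mathcal M$ be the set of radial
nonincreasing maximizers for $\Phi_0$. Then
\[
 \Phi_\eps=\Phi_0-C_F\tau_\Omega\,\eps^q+o(\eps^q),\qquad
 C_F=\frac{n+a}a\min_{v\in\mathcal M}\int_{\R^n}|x|^aF(v)\in(0,\infty).
\]
If $u_\eps$ is admissible and
$\int_\Omega F_\eps(u_\eps)=\Phi_\eps+o(\eps^q)$, then every weak limit
of $|\nabla u_\eps|^p\,dx$ is the unit mass at a $p$-harmonic center of
$\Omega$.
\end{theorem}

The choice $F=\mathbf 1_{[1,\infty)}$ is allowed. It corresponds to
maximizing volume among sets of small $p$-capacity, the variational form
of Bernoulli's free boundary problem.

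Our starting point is the recent work of Zhou--Zou~\cite{ZZ} on sharp
Sobolev inequalities on the sphere. On a spherical cap, they take
$G^{-1/a}$ as a new radial variable~\cite[Section 2.3 and Lemma 5.2]{ZZ}.
This version of Hersch's harmonic transplantation~\cite{Hersch} keeps the
$p$-energy exactly. All the geometry moves into a weight, whose first
correction is the regular part of $G$. They also remove the tail of a
function by truncating it at a height~\cite[Lemma 4.2]{ZZ}, which splits
the energy with no cross term. Neither operation requires an expansion of
$|\nabla u|^p$, and together they replace the linear theory in our proofs
of Theorems~\ref{thm:least} and~\ref{thm:general}.

On the sphere, rearrangement reduces the problem to radial functions at
no cost. In $\Omega$, it would replace $\tau$ by a quantity that depends
only on the volume. To prove Theorem~\ref{thm:general}, we therefore
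rearrange only the part of a function above a suitable height. The part
below is replaced by a radial $p$-harmonic function with no more energy.
The main step, Proposition~\ref{prop:capacity}, shows that the result is
supported in a ball of radius at most $\tau(x_0)^{-1/a}+o(1)$. The use of
capacities of level sets follows~\cite{FGM}, where they are estimated
through the Green kernel. We use a second height truncation instead.

For Theorem~\ref{thm:rates}, we follow Han's scheme of pointwise bounds
and Pohozaev identities. The bounds come from radial barriers, as is
customary in blow-up analysis; see Druet--Hebey--Robert~\cite{DHR}.
We identify the Pohozaev integrals of $G_y$ with $\tau(y)$ and
$\nabla\tau(y)$ by differentiating the capacity of a small ball. This
needs no differentiability of the regular part at the pole.
Theorem~\ref{thm:least} then follows by integrating the rates in $\eps$
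and comparing with transplanted Talenti functions.

Section~\ref{sec:prelim} contains the facts on capacities, the Robin
function and transplantation. Theorems~\ref{thm:rates},
\ref{thm:least} and~\ref{thm:general} are proved in
Sections~\ref{sec:rates}, \ref{sec:least} and~\ref{sec:general},
respectively.

\section{Preliminaries and transplantation}\label{sec:prelim}

The exponents satisfy
\[
 \beta s=n,\quad \beta(s-p)=p,\quad a=q\beta=\beta+\frac ap,\quad
 (a+1)p=n+a,\quad a(s-1)=n+q,
\]
and direct integration gives
\begin{equation}\label{eq:moments}
 \Lambda\int_{\R^n}U^{s-1}=\gamma,\qquad
 \int_{\R^n}|x|^aU^s=\frac\sigma{n+a}.
\end{equation}
We denote by $D$ the diameter of $\Omega$ and by $\nu$ its outer unit
normal, and we put $d(y)=\dist(y,\partial\Omega)$ and
$u\wedge h=\min\{u,h\}$. Functions in $W_0^{1,p}(\Omega)$ are extended
by zero. The letters $c,C$ stand for positive constants that do not
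depend on $\eps$ or on the index of a sequence.

Besides the weak comparison principle, we need two standard facts.
The first is the $C^{1,\alpha}$ estimate up to the boundary of
Lieberman~\cite{Lieberman}, in scaled form. Let $z\in\overline\Omega$
and $0<r\le D$. If $-\Delta_pv=g$ in $\Omega\cap B_{2r}(z)$ and $v=0$ on
$\partial\Omega\cap B_{2r}(z)$, then
\begin{equation}\label{eq:regularity}
 r\|\nabla v\|_\infty+r^{1+\alpha}[\nabla v]_\alpha
 \le C\bigl(\|v\|_\infty+(r^p\|g\|_\infty)^{1/(p-1)}\bigr).
\end{equation}
The norms are taken over $\Omega\cap B_r(z)$ on the left and over
$\Omega\cap B_{2r}(z)$ on the right. Solutions of~\eqref{eq:I}
and~\eqref{eq:II} are bounded~\cite{GV}, so they belong to
$C^{1,\alpha}(\overline\Omega)$.

The second is the Pohozaev identity for $C^1$ solutions; see
Degiovanni--Musesti--Squassina~\cite{DMS}. Let
$\zeta\in C^1(\overline\Omega;\R^n)$ and $P\in C^1(\R)$, with $P(0)=0$.
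Suppose that, near the support of $\zeta$, the function $u$ is $C^1$ up
to the boundary, vanishes on $\partial\Omega$, and solves
$-\Delta_pu=P'(u)$. Then
\begin{equation}\label{eq:pohozaev}
 (p-1)\int_{\partial\Omega}|\nabla u|^p\,\zeta\cdot\nu
 =\int_\Omega\bigl(pP(u)\diver\zeta-\mathcal T(u):\nabla\zeta\bigr),
\end{equation}
where $\mathcal T(u)=|\nabla u|^pI-p|\nabla u|^{p-2}\nabla u\otimes\nabla u$.

\subsection{Capacity and rearrangement}

For a measurable set $A$, let $\rho(A)$ be the radius of a ball of
volume $|A|$. Let $z\in\D^{1,p}(\R^n)$ satisfy $z\ge h>0$ a.e.\ on $A$
and $\rho(\{z>0\})\le R\le\infty$. The P\'olya--Szeg\H o inequality and
the formula for the capacity of an annulus give
\begin{equation}\label{eq:isocap}
 E(z)\ge\gamma h^p\bigl(\rho(A)^{-a}-R^{-a}\bigr)^{1-p}
 \ge\gamma h^p\rho(A)^{n-p}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
For every $\eta>0$ there exists $\eta'\in(0,1)$ with the following
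property. If $|A|>0$, $z\in\D^{1,p}(\R^n)$, $z\ge h>0$ a.e.\ on $A$, and
$E(z)\le(1+\eta')\gamma h^p\rho(A)^{n-p}$, then
$|A\setminus B|\le\eta|A|$ for some ball $B$ of radius $\rho(A)$.
\end{lemma}

\begin{proof}
Fusco--Maggi--Pratelli~\cite{FMP} proved that the $p$-capacity in $\R^n$
of a bounded open set $O$ is at least
\[
 \gamma\rho(O)^{n-p}\Bigl(1+c_{n,p}\min_{|B|=|O|}
 \bigl(|O\triangle B|/|O|\bigr)^{p+2}\Bigr),
\]
where $B$ ranges over balls. Take $h=1$, approximate $z$ by
$z_k\in C_c^\infty(\R^n)$, and let $O_k=\{z_k>1-\eta'\}$. Then
$|A\setminus O_k|\to0$, and the capacity of $O_k$ is at most
$(1-\eta')^{-p}E(z_k)$. If $\eta'$ is small and $k$ is large, it follows
that $|O_k|/|A|$ is close to one and that $O_k$ is close to a ball in
relative measure. The same is then true of $A$.
\end{proof}

For $A\subset\Omega$ with $|A|>0$, set
\[
 \capa(A)=\inf\{E(z):z\in W_0^{1,p}(\Omega),\ z\ge1\text{ a.e.\ on }A\}.
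\]
We consider only sets of finite capacity. There is then a unique
minimizer $z_A$, with $0\le z_A\le1$. Write
$\langle z,\varphi\rangle=\int|\nabla z|^{p-2}\nabla z\cdot\nabla\varphi$.
By minimality, for $\varphi\in W_0^{1,p}(\Omega)$,
\begin{equation}\label{eq:vi}
 \varphi\ge0\text{ a.e.\ on }A\quad\Longrightarrow\quad
 \langle z_A,\varphi\rangle\ge0.
\end{equation}
In particular, $\langle z_A,\varphi\rangle=0$ if $\varphi$ vanishes
a.e.\ on $A$. Define $m(A)$ and $\kappa(A)$ by
\begin{equation}\label{eq:kappa}
 \capa(A)=\gamma\,m(A)^{1-p},\qquad \kappa(A)=\rho(A)^{-a}-m(A).
\end{equation}
By~\eqref{eq:isocap}, we have $\kappa(A)\ge\rho(\Omega)^{-a}>0$.
Testing with $z_A\wedge t-tz_A$ gives $E(z_A\wedge t)=t\capa(A)$ for
$0\le t\le1$. Hence $v_A=m(A)z_A$ satisfies
\begin{equation}\label{eq:flux}
 E(v_A\wedge T)=\gamma T\qquad\text{for }0\le T\le m(A).
\end{equation}

\subsection{The Robin function}\label{sec:robin}

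We recall the results of Serrin~\cite{Serrin} and
Kichenassamy--V\'eron~\cite[Theorems 1.1 and 2.1]{KV}. If $v\ge0$ is
$p$-harmonic in $\Omega\setminus\{y\}$, then $v-\theta|x-y|^{-a}$ is
bounded near $y$ for some $\theta\ge0$, and
$-\Delta_pv=\theta^{p-1}\gamma\delta_y$. There is such a function $G_y$
with $\theta=1$ and zero boundary values. Comparison with
$(\theta\pm\eta)G_y$ shows that every such $v$ with zero boundary values
equals $\theta G_y$. In the same way,
\begin{equation}\label{eq:G-bounds}
 |x-y|^{-a}-d(y)^{-a}\le G_y(x)\le|x-y|^{-a}-D^{-a}.
\end{equation}
The equation for $G_y$ also gives
\begin{equation}\label{eq:G-flux}
 E(G_y\wedge T)=\gamma T\quad(T>0),\qquad
 \int_{\partial\Omega}|\nabla G_y|^{p-1}=\gamma.
\end{equation}

The existence of $\tau$ and its relation to small balls are known;
see~\cite{KV,Flucher}. We include these two steps in the next proof.

\begin{proposition}[Boundary formulas for the Robin function]
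\label{prop:robin}
The expansion in~\eqref{eq:robin} holds with a positive function
$\tau\in C^1(\Omega)$, and
\begin{equation}\label{eq:hadamard}
 \gamma\nabla\tau(y)=\int_{\partial\Omega}|\nabla G_y|^p\,\nu,\qquad
 a\gamma\tau(y)=\int_{\partial\Omega}|\nabla G_y|^p\,(x-y)\cdot\nu.
\end{equation}
\end{proposition}

\begin{proof}
Put $H=|x-y|^{-a}-G_y$ and $\tau(y)=\liminf_{x\to y}H(x)\ge D^{-a}$.
By~\eqref{eq:G-bounds} and~\eqref{eq:regularity},
$r^aG_y(y+rx)\to|x|^{-a}$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$ as
$r\downarrow0$. Subtracting the equations for $|x-y|^{-a}$ and $G_y$, we
see that near $y$ the function $H$ solves a linear equation in divergence
form. The eigenvalues of its coefficient matrix are comparable to
$|x-y|^{-(a+1)(p-2)}$. Choose $x_k\to y$ with $H(x_k)\to\tau(y)$.
For each $\eta>0$, Harnack's inequality applies to $H-\tau(y)+\eta$ on
the spheres $|x-y|=|x_k-y|$ for large $k$, with a uniform constant.
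Hence $H\to\tau(y)$ uniformly on these spheres. Comparing $G_y$ with
$|x-y|^{-a}-\tau(y)\pm\eta$ between them proves the expansion.

For $0<r<d(y)$, write $z=z_{B_r(y)}$, $m=m(B_r(y))$, $v=mz$ and
$\tau_r(y)=r^{-a}-m$. Let $T_-$ and $T_+$ be the minimum and maximum of
$G_y$ on $\partial B_r(y)$. By comparison, $G_y/T_+\le z\le G_y/T_-$
outside $B_r(y)$. Since
$\int_{\partial\Omega}|\nabla z|^{p-1}=E(z)=\gamma m^{1-p}$, it follows
from~\eqref{eq:G-flux} that $T_-\le m\le T_+$. Therefore
$\tau_r(y)\to\tau(y)$ as $r\downarrow0$. By~\eqref{eq:G-bounds},
$T_+/T_-\to1$ locally uniformly in $y$. Using~\eqref{eq:regularity}, we
conclude that $\nabla v\to\nabla G_y$ uniformly on $\partial\Omega$,
locally uniformly in $y$.

Let $\xi_0$ be a constant vector field or the field $x-y$. Choose
$\xi\in C_c^\infty(\Omega;\R^n)$ equal to $\xi_0$ near
$\overline{B_r(y)}$. Its flow $\phi_t$ translates or dilates this ball,
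and $\capa(\phi_t(B_r(y)))$ is the minimum of
\[
 \int_\Omega|(\nabla\phi_t)^{-\top}\nabla w|^p\det\nabla\phi_t
\]
over the functions $w$ admissible for $B_r(y)$. The functional is $C^1$
in the parameter, and its minimizer varies continuously in $W_0^{1,p}$
by uniform convexity. Thus $\capa(B_r(y))$ is $C^1$ in $(r,y)$, and
\[
 \frac d{dt}\Big|_{t=0}\capa(\phi_t(B_r(y)))
 =\int_\Omega\mathcal T(z):\nabla\xi
 =\int_\Omega\mathcal T(z):\nabla\xi_0
  +(p-1)\int_{\partial\Omega}|\nabla z|^p\,\xi_0\cdot\nu.
\]
Here we applied~\eqref{eq:pohozaev} with $\zeta=\xi-\xi_0$ and $P=0$.
The first term on the right is $0$ for a translation and $(n-p)E(z)$ for
the dilation. In terms of $\tau_r$, these two formulas read
\[
 \gamma\nabla_y\tau_r=\int_{\partial\Omega}|\nabla v|^p\,\nu,\qquad
 \gamma(r\partial_r\tau_r+a\tau_r)
 =\int_{\partial\Omega}|\nabla v|^p\,(x-y)\cdot\nu.
\]
Letting $r\downarrow0$ in the first, we obtain $\tau\in C^1(\Omega)$ and
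the first identity in~\eqref{eq:hadamard}. The second shows that
$r\partial_r\tau_r$ has a limit. This limit is zero because $\tau_r$
converges, which proves the other identity.
\end{proof}

The next estimate keeps concentration away from the boundary.

\begin{lemma}[Repulsion from the boundary]\label{lem:boundary}
For every $K\ge1$ there exist $c,d_0>0$ with the following property.
Let $y\in\Omega$ with $d=d(y)<d_0$, and let $\bar y$ be the nearest
boundary point. Suppose that $v\in C^1(\overline\Omega\setminus\{y\})$
vanishes on $\partial\Omega$, that $v\ge d^{-a}/K$ in $B_{d/2}(y)$, and
that
\[
 0\le v\le K|x-y|^{-a},\qquad 0\le-\Delta_pv\le K|x-y|^{-n}
 \qquad\text{in }\Omega\setminus\{y\}.
\]
Then
\[
 \int_{\partial\Omega}|\nabla v|^p\,\nu\cdot\nu(\bar y)\ge cd^{-a-1}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:regularity}, $|\nabla v|\le C|x-y|^{-a-1}$ on
$\partial\Omega$. For small $d$, the part of $\partial\Omega$ where
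$\nu\cdot\nu(\bar y)<1/2$ stays a fixed distance from $y$. Its
contribution is therefore at least $-C$.

Let $z\in\partial\Omega$ with $|z-\bar y|\le d/10$, and put
$y_z=z-d\nu(z)$. For small $d$, we have $B_d(y_z)\subset\Omega$ and
$|y_z-y|<d/4$. Comparison in the annulus $d/4<|x-y_z|<d$ gives
$v\ge c(|x-y_z|^{-a}-d^{-a})$ there. Hence $|\nabla v(z)|\ge cd^{-a-1}$.
These points $z$ contribute at least $cd^{n-1-(a+1)p}=cd^{-a-1}$, which
dominates $C$ when $d$ is small.
\end{proof}

By~\eqref{eq:G-bounds}, the lemma applies to $G_y$. Thus
$\nabla\tau(y)\cdot\nu(\bar y)\ge c\,d(y)^{-a-1}$ near $\partial\Omega$,
and integration along normals gives
\begin{equation}\label{eq:tau-boundary}
 \tau(y)\ge c\,d(y)^{-a}-C.
\end{equation}
These constants depend only on $n,p$, the diameter and the $C^2$
character of $\Omega$. We set $\tau=+\infty$ on $\partial\Omega$.

\subsection{Transplantation}

For $k\ge0$, define the weight
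\begin{equation}\label{eq:weight}
 W_k(x)=(1+k|x|^a)^{-(n+a)/a},\qquad\text{so that}\qquad
 1-\frac{n+a}a\,k|x|^a\le W_k(x)\le1.
\end{equation}
The following lemma is $p$-harmonic
transplantation~\cite{Hersch,Flucher}, written in the weighted form
of~\cite[Section 2.3]{ZZ}.

\begin{lemma}\label{lem:transplant}
Let $y\in\Omega$, and let $v\in\D^{1,p}(\R^n)$ be radial and
nonincreasing. Then $u=v(G_y^{-1/a})$ belongs to $W_0^{1,p}(\Omega)$,
and
\begin{equation}\label{eq:transplant}
 E(u)=E(v),\qquad \int_\Omega f(u)\ge\int_{\R^n}f(v)W_{\tau(y)}
\end{equation}
for every Borel function $f\ge0$. If $\Omega=B_R(y)$, then
$\tau(y)=R^{-a}$ and equality holds. In that case every radial
nonincreasing $u\in W_0^{1,p}(\Omega)$ arises in this way.
\end{lemma}

\begin{proof}
Write $v(x)=\psi(|x|^{-a})$ with $\psi(0)=0$, so that $u=\psi(G_y)$.
By~\eqref{eq:G-flux}, the image of $|\nabla G_y|^p\,dx$ under $G_y$ is
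$\gamma\,dT$ on $(0,\infty)$. The same holds for $|x|^{-a}$ on $\R^n$.
Hence both energies equal $\gamma\int_0^\infty|\psi'|^p$.
Approximating $\psi'$ in $L^p$ by functions in $C_c(0,\infty)$ justifies
the chain rule and shows that $u\in W_0^{1,p}(\Omega)$.

Put $\varrho(T)=\rho(\{G_y>T\})$. For $T_1<T_2$, the function
$(G_y\wedge T_2-T_1)_+$ has energy $\gamma(T_2-T_1)$.
By~\eqref{eq:isocap},
\[
 \varrho(T_2)^{-a}-\varrho(T_1)^{-a}\ge T_2-T_1.
\]
Thus $\varrho(T)^{-a}-T$ is nondecreasing, and by~\eqref{eq:robin} it
tends to $\tau(y)$. For a.e.\ $T$ we obtain
\[
 -\frac d{dT}|\{G_y>T\}|=\frac\sigma a\varrho^{n+a}(\varrho^{-a})'
 \ge\frac\sigma a\bigl(T+\tau(y)\bigr)^{-(n+a)/a}.
\]
Multiply by $f(\psi(T))$, integrate, and substitute $T=|x|^{-a}$.
This proves~\eqref{eq:transplant}. In a ball we have
$G_y=|x-y|^{-a}-R^{-a}$. Every step is then an equality, and the
construction can be reversed.
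\end{proof}

\section{Sharp blow-up rates}\label{sec:rates}

Throughout this section, $u=u_\eps$ is as in Theorem~\ref{thm:rates}.
Put $(s_\eps,\mu)=(s-\eps,0)$ for~\eqref{eq:I} and
$(s_\eps,\mu)=(s,\eps)$ for~\eqref{eq:II}. With $M=M_\eps$, define
\[
 \lambda=M^{-(s_\eps-p)/p},\qquad w(x)=M^{-1}u(x_\eps+\lambda x),\qquad
 \Omega_\eps=\lambda^{-1}(\Omega-x_\eps).
\]
Then $\Omega_\eps\subset B_{D/\lambda}$, $0\le w\le w(0)=1$, and
\begin{equation}\label{eq:w}
 -\Delta_pw=Vw^{p-1}\ \text{ in }\Omega_\eps,\qquad
 V=\Lambda w^{s_\eps-p}+\mu\lambda^p.
\end{equation}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:profile}
We have $M\to\infty$, $d(x_\eps)/\lambda\to\infty$,
$M\lambda^\beta\to1$ and $\lambda^{s-s_\eps}\to1$. Moreover, $w\to U$
locally uniformly and in $\D^{1,p}(\R^n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sobolev}, a nonzero function $v\ge0$ with
$E(v)=\Lambda\int v^s$ satisfies $E(v)\ge\mathsf E$, with equality only
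if it is an extremizer.

Testing the equation with $u$ and using Poincar\'e's inequality gives
$M\ge c$. Suppose that $M$ is bounded along a subsequence.
By~\eqref{eq:regularity}, there is a nonzero $C^1$ limit
$u_0\in W_0^{1,p}(\Omega)$ with $E(u_0)=\Lambda\int u_0^s\le\mathsf E$.
It is an extremizer with compact support, which is impossible.
Hence $M\to\infty$.

For small $\eps$, we now have
\[
 E(u)=(M\lambda^\beta)^pE(w),\qquad
 M\lambda^\beta=M^{\beta(s-s_\eps)/p}\ge1.
\]
By~\eqref{eq:regularity}, the functions $w$ are uniformly Lipschitz.
Along a subsequence they converge locally uniformly, and weakly in
$\D^{1,p}(\R^n)$, to some $w_0$ with $w_0\le w_0(0)=1$ and
$E(w_0)\le\mathsf E$. This limit tends to zero at infinity and solves
$-\Delta_pw_0=\Lambda w_0^{s-1}$ in $\{w_0>0\}$. Testing with
$(w_0-\eta)_+$ and letting $\eta\downarrow0$ gives
$E(w_0)=\Lambda\int w_0^s$. Therefore $w_0$ is an extremizer of energy
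$\mathsf E$, and the normalization and the equation force $w_0=U$.
Since $U>0$ everywhere, $d(x_\eps)/\lambda\to\infty$. Lower
semicontinuity gives $E(w)\to\mathsf E$ and $M\lambda^\beta\to1$.
The remaining assertions follow.
\end{proof}

\begin{proposition}[Sharp decay]\label{prop:decay}
For small $\eps$, one has $w\le CU$. Moreover,
\begin{equation}\label{eq:neck-upper}
 \limsup_{L\to\infty}\ \limsup_{\eps\downarrow0}\
 \sup_{|x|\ge L}|x|^aw(x)\le1,
\end{equation}
and
\begin{equation}\label{eq:neck-lower}
 w(x)\ge L^a\Bigl(\min_{\partial B_L}w\Bigr)
 \bigl(|x|^{-a}-(d(x_\eps)/\lambda)^{-a}\bigr)
 \qquad\text{for }0<L\le|x|\le d(x_\eps)/\lambda.
\end{equation}
\end{proposition}

\begin{proof}
The bound~\eqref{eq:neck-lower} follows from $-\Delta_pw\ge0$ by
comparison.

We first claim that for each $\eta>0$ there exists $L$ such that
$|x|^\beta w(x)\le\eta$ for $|x|\ge L$ and all small $\eps$.
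Otherwise, along a subsequence, there are points $z_0$ with
$|z_0|\to\infty$ and $|z_0|^\beta w(z_0)>\eta$. Put $R=|z_0|/2$, and let
$z$ maximize $(R-|x-z_0|)^\beta w(x)$ over $\overline{B_R(z_0)}$.
Set $\ell=w(z)^{-1/\beta}$ and $r_0=\eta^{1/\beta}/4$. By maximality,
\[
 R-|z-z_0|\ge2r_0\ell,\qquad
 w\le2^\beta\ell^{-\beta}\quad\text{in }B_{r_0\ell}(z).
\]
Since $\ell\le C/\lambda$, Lemma~\ref{lem:profile} gives
$\ell^pV\le C\ell^{\beta(s-s_\eps)}+C\mu\le C$ in this ball.
By~\eqref{eq:regularity}, $w\ge\ell^{-\beta}/2$ in $B_{c\ell}(z)$ for
some $c\le r_0$. Hence $\int_{|x|\ge R}w^s$ stays bounded away from
zero. This contradicts the convergence of $w$ in $L^s(\R^n)$ and proves
the claim.

Fix $b\in(0,a)$ with $b(s-1)>n+1$, which is possible because
$a(s-1)=n+q$. Then
\[
 -\Delta_p|x|^{-b}=c_b|x|^{-b(p-1)-p},\qquad c_b=(p-1)(a-b)b^{p-1}>0.
\]
In $\Omega_\eps$ we have
$|x|^pV\le C(|x|^\beta w)^{s_\eps-p}+C\mu$. By the claim, there is $L_0$
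such that $|x|^pV\le2^{1-p}c_b$ in $\Omega_\eps\setminus B_{L_0}$ for
small $\eps$. Let $K=\sup_{|x|\ge L_0}|x|^bw$, which is finite.
Comparison with $\max\{K/2,L_0^b\}|x|^{-b}$ gives
$K\le\max\{K/2,L_0^b\}$. Thus $K\le L_0^b$, and
\[
 \Lambda w^{s_\eps-1}\le C|x|^{-n-1}\qquad\text{for }|x|\ge L_0.
\]

Now fix $L\ge L_0$, and put $K_L=\sup_{|x|\ge L}|x|^aw$ and
$k_L=L^a\max_{\partial B_L}w$. In $\Omega_\eps\setminus B_L$ we have
$-\Delta_pw\le g$, where
\[
 g=\bigl(C|x|^{-n-1}+\mu\lambda^pK_L^{p-1}|x|^{p-n}\bigr)
   \mathbf 1_{\{L<|x|<D/\lambda\}},\qquad
 \|g\|_1\le\frac CL+C\mu K_L^{p-1}.
\]
The radial function
\[
 \psi(r)=\int_r^\infty\Bigl[\frac1{\sigma t^{n-1}}
 \Bigl(\gamma k_L^{p-1}+\int_{B_t}g\Bigr)\Bigr]^{1/(p-1)}dt
\]
solves $-\Delta_p\psi=g$ outside $B_L$, and
$k_L^{p-1}\le(r^a\psi)^{p-1}\le k_L^{p-1}+\|g\|_1/\gamma$.
By comparison, $w\le\psi$ outside $B_L$. Consequently,
\[
 K_L^{p-1}\le k_L^{p-1}+\frac CL+C\mu K_L^{p-1}.
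\]
Since $\mu\to0$ and $k_L\to L^aU(L)\le1$, this proves
\eqref{eq:neck-upper}. Taking $L=L_0$ gives $w\le CU$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}

\begin{proposition}[Convergence to the Green function]\label{prop:green}
Along a subsequence, $x_\eps\to x_0\in\Omega$, and
$v_\eps=u/(M\lambda^a)$ converges to $G_{x_0}$ in
$C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$. Moreover,
$\nabla\tau(x_0)=0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:w},
\[
 -\Delta_pv_\eps=g_\eps:=\Lambda\lambda^{-n}
 w\bigl((x-x_\eps)/\lambda\bigr)^{s_\eps-1}+\mu v_\eps^{p-1}.
\]
With $r=|x-x_\eps|$, Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:v-bounds}
 v_\eps\le Cr^{-a},\qquad
 0\le g_\eps\le C\lambda(\lambda+r)^{-n-1}+C\mu r^{p-n}\le Cr^{-n}.
\end{equation}
Lemma~\ref{lem:profile} and~\eqref{eq:neck-lower} with $L=1$ give
$v_\eps\ge c\,d(x_\eps)^{-a}$ for $r\le d(x_\eps)/2$. On the other hand,
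\eqref{eq:pohozaev} with constant $\zeta$ shows that
\begin{equation}\label{eq:balance}
 \int_{\partial\Omega}|\nabla v_\eps|^p\,\nu=0.
\end{equation}
By Lemma~\ref{lem:boundary}, $d(x_\eps)$ is bounded away from zero.

We may therefore assume that $x_\eps\to x_0\in\Omega$.
By~\eqref{eq:v-bounds} and~\eqref{eq:regularity}, a subsequence of
$v_\eps$ converges in $C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$.
The limit is nonnegative and $p$-harmonic and vanishes on
$\partial\Omega$, so it equals $\theta G_{x_0}$ for some $\theta\ge0$.
By dominated convergence and~\eqref{eq:moments},
\[
 \int_{\partial\Omega}|\nabla v_\eps|^{p-1}=\int_\Omega g_\eps\to\gamma.
\]
Hence $\theta=1$ by~\eqref{eq:G-flux}. Passing to the limit
in~\eqref{eq:balance} and using~\eqref{eq:hadamard}, we obtain
$\nabla\tau(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Lemma~\ref{lem:profile} gives the concentration of the energy, as well as
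$M\lambda^a\sim\lambda^{a/p}\sim M^{-1/(p-1)}$. In view of
Proposition~\ref{prop:green}, only the rates and the restriction on $n$
remain to be proved.

Apply~\eqref{eq:pohozaev} with $\zeta=x-x_0$ and divide by $p$.
By Proposition~\ref{prop:green} and~\eqref{eq:hadamard}, the left-hand
side is asymptotic to $\beta\gamma\tau(x_0)\lambda^a$. Since
$E(u)=\Lambda\int u^{s_\eps}+\mu\int u^p$, we obtain
\begin{equation}\label{eq:rate}
 (1+o(1))\beta\gamma\tau(x_0)\lambda^a
 =\frac{\beta(s-s_\eps)}{s_\eps}\Lambda\int_\Omega u^{s_\eps}
  +\mu\int_\Omega u^p.
\end{equation}

For~\eqref{eq:I}, the right-hand side is asymptotic to
$\beta\eps\mathsf E/s$. Since $\lambda^{-a}\sim M^q$ and
$s\gamma/\mathsf E=c_1$, the first rate follows.

For~\eqref{eq:II}, we have $M=\lambda^{-\beta}$, and the right-hand side
is $\eps\lambda^p\int w^p$. If $n<p^2$, then $ap<n$, and the bound
$w\le CU$ shows that it is $O(\eps\lambda^a)$. This
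contradicts~\eqref{eq:rate}. If $n>p^2$, then $\int w^p\to\mathsf L$ by
dominated convergence. Hence $\eps\lambda^{p-a}\to c_2\tau(x_0)$, which
is the second rate.

Finally, let $n=p^2$, so that $a=p$ and $\beta=p-1$.
Integrate~\eqref{eq:neck-upper} and~\eqref{eq:neck-lower}, and let first
$\eps\downarrow0$ and then $L\to\infty$. Since $L^aU(L)\to1$, this gives
$\int w^p\sim\sigma\log(1/\lambda)$. Thus
$\eps\log(1/\lambda)\to\beta a^{p-1}\tau(x_0)$, and the last rate
follows from $\log M=\beta\log(1/\lambda)$.
\end{proof}

\section{Least energy solutions}\label{sec:least}

It is convenient to work with the functions
\[
 \Psi_1(\eps)=\log\sup\Bigl\{\frac1{\mathsf A}\int_\Omega|u|^{s-\eps}:
 u\in W_0^{1,p}(\Omega),\ E(u)=\mathsf E\Bigr\},\qquad
 \Psi_2(\eps)=S-S_\eps^{\rm II}.
\]
Both are suprema of convex functions of $\eps$, and hence are convex.
The first determines $S_\eps^{\rm I}$ through
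\begin{equation}\label{eq:S-Psi}
 S_\eps^{\rm I}=\mathsf E\bigl(\mathsf Ae^{\Psi_1(\eps)}\bigr)^{-p/(s-\eps)}.
\end{equation}
Fixed test functions and the inequalities of H\"older and Poincar\'e
show that $S_\eps^{\rm I}$ and $S_\eps^{\rm II}$ tend to $S$.
Thus $\Psi_i(\eps)\to0$ as $\eps\downarrow0$.

\subsection{Lower bounds}

\begin{proposition}[Tests with transplanted Talenti functions]
\label{prop:tests}
As $\eps\downarrow0$,
\begin{align}
 \Psi_1(\eps)&\ge\frac\eps q\Bigl(\log\frac\eps{c_1\tau_\Omega}-1\Bigr)
       +\mathsf H\eps+o(\eps),\label{eq:test-1}\\
 \Psi_2(\eps)&\ge(1+o(1))\frac{a-p}a\,\mathsf A^{-p/s}\mathsf L\,\eps
   \Bigl(\frac\eps{c_2\tau_\Omega}\Bigr)^{p/(a-p)}
   &&(n>p^2),\label{eq:test-2}\\
 \eps\log\Psi_2(\eps)&\ge-(p-1)p^p\tau_\Omega+o(1)
   &&(n=p^2).\label{eq:test-3}
\end{align}
\end{proposition}

\begin{proof}
Let $y$ be a $p$-harmonic center and put $\varphi=U_\ell(G_y^{-1/a})$.
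By Lemma~\ref{lem:transplant} and scaling, $E(\varphi)=\mathsf E$ and
\begin{equation}\label{eq:test-mass}
 \int_\Omega\varphi^t\ge\ell^{n-\beta t}
 \int_{\R^n}U^tW_{\tau_\Omega\ell^a}\qquad(t>0).
\end{equation}
Take $t=s-\eps$ and $\ell^a=\eps/(c_1\tau_\Omega)$.
By~\eqref{eq:weight} and~\eqref{eq:moments},
\[
 \int_\Omega\varphi^{s-\eps}
 \ge\ell^{\beta\eps}\Bigl(\mathsf A+\mathsf A\mathsf H\eps
       -\frac\sigma a\tau_\Omega\ell^a+o(\eps)\Bigr).
\]
Since $\sigma\tau_\Omega\ell^a/a=\mathsf A\eps/q$, this
proves~\eqref{eq:test-1}.

With $t=s$, we obtain
$\int\varphi^s\ge\mathsf A-\sigma\tau_\Omega\ell^a/a$. Insert $\varphi$
in the quotient defining $S_\eps^{\rm II}$ and use
$p\Lambda\sigma/(sa)=(p-1)\gamma$. As $\ell\downarrow0$, this gives
\[
 \mathsf A^{p/s}\Psi_2(\eps)\ge\eps\int_\Omega\varphi^p
 -\bigl((p-1)\gamma\tau_\Omega+o(1)\bigr)\ell^a.
\]
If $n>p^2$, then $\int\varphi^p\ge(\mathsf L+o(1))\ell^p$
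by~\eqref{eq:test-mass}. For $\ell^{a-p}=\eps/(c_2\tau_\Omega)$ we have
$(p-1)\gamma\tau_\Omega\ell^a=(p/a)\eps\mathsf L\ell^p$,
and~\eqref{eq:test-2} follows.

If $n=p^2$, restrict the last integral in~\eqref{eq:test-mass} to
$|x|<1/\ell$ and use~\eqref{eq:weight}. This gives
$\int\varphi^p\ge\ell^p(\sigma\log(1/\ell)-C)$. Fix $\eta>0$ and choose
$\ell$ with
\[
 \eps\log(1/\ell)=(1+\eta)(p-1)p^{p-1}\tau_\Omega.
\]
Then $\Psi_2(\eps)\ge c\eta\ell^p$ for small $\eps$. Since $\eta$ is
arbitrary, we obtain~\eqref{eq:test-3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:least}}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Choose a least energy solution $u_\eps$ for every small $\eps$. Testing
its equation with $u_\eps$, and using the convergence of the best
constants to $S$, we find that $E(u_\eps)\to\mathsf E$. Thus
Theorem~\ref{thm:rates} applies along every sequence. It follows that
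$x_\eps$ stays in a compact subset of $\Omega$ and that the rates hold
for the whole family, with $\tau(x_\eps)+o(1)$ in place of $\tau(x_0)$.

If $j(\eps)$ is a subgradient of $\Psi_i$ at each $\eps$, then convexity
gives
\begin{equation}\label{eq:convex}
 \Psi_i(\eps)=\int_0^\eps j(t)\,dt,\qquad
 j(\eps)\ge\frac{\Psi_i(\eps)-\Psi_i(\theta\eps)}{(1-\theta)\eps}
 \quad(0<\theta<1).
\end{equation}

Consider first~\eqref{eq:I}. The supremum defining $\Psi_1(\eps)$ is
attained at $\hat u=t_\eps u_\eps$, where $t_\eps\to1$. Differentiating
in the exponent with $\hat u$ fixed, we obtain the subgradient
\[
 j(\eps)=-\frac{\int\hat u^{s-\eps}\log\hat u}{\int\hat u^{s-\eps}}
 =-\log M_\eps+\mathsf H+o(1)
 =\frac1q\log\frac\eps{c_1\tau(x_\eps)}+\mathsf H+o(1).
\]
The second equality uses Lemma~\ref{lem:profile},
Proposition~\ref{prop:decay} and dominated convergence.
Since $\tau(x_\eps)\ge\tau_\Omega$, integration gives the reverse
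of~\eqref{eq:test-1}. Hence equality holds there, and~\eqref{eq:S-Psi}
yields the expansion of $S_\eps^{\rm I}$. The inequality
in~\eqref{eq:convex} now reads
\[
 \log\frac{\tau(x_\eps)}{\tau_\Omega}
 \le1+\frac{\theta\log\theta}{1-\theta}+o(1).
\]
Letting $\eps\downarrow0$ and then $\theta\uparrow1$, we conclude that
$\tau(x_\eps)\to\tau_\Omega$.

For~\eqref{eq:II}, a subgradient of $\Psi_2$ is
$j(\eps)=\|u_\eps\|_p^p/\|u_\eps\|_s^p$. If $n>p^2$, then
\[
 j(\eps)\sim\mathsf A^{-p/s}\mathsf L\lambda^p
 \sim\mathsf A^{-p/s}\mathsf L
 \Bigl(\frac\eps{c_2\tau(x_\eps)}\Bigr)^{p/(a-p)}.
\]
Integration gives the reverse of~\eqref{eq:test-2}. As before, the
inequality in~\eqref{eq:convex} with $\theta\uparrow1$ then shows that
$\tau(x_\eps)\to\tau_\Omega$.

If $n=p^2$, then $\Psi_2(\eps)\le\eps j(\eps)\le C\lambda^p$
by~\eqref{eq:rate}. The last rate in Theorem~\ref{thm:rates} gives
\[
 \eps\log\Psi_2(\eps)\le-(p-1)p^p\tau(x_\eps)+o(1).
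\]
Together with~\eqref{eq:test-3}, this proves both
$\tau(x_\eps)\to\tau_\Omega$ and the stated limit.
\end{proof}

\section{Estimates for general integrands}\label{sec:general}

We assume~\eqref{eq:F-condition} throughout this section, so that
$\Phi_0>0$. By scaling,
\begin{equation}\label{eq:F-sobolev}
 \int_{\R^n}F_\eps(v)\le\Phi_0E(v)^{s/p}
 \qquad\text{for }\eps>0,\ 0\le v\in\D^{1,p}(\R^n).
\end{equation}
We first solve the problem on balls by transplantation. We then estimate
the capacity of concentrating sets, and use height truncation to pass
from $\Omega$ to a ball.

\subsection{The problem on balls}

Let $\mathcal R$ be the set of radial nonincreasing
$v\in\D^{1,p}(\R^n)$ with $E(v)\le1$, and define
\[
 \Theta(k)=\sup_{v\in\mathcal R}\int_{\R^n}F(v)W_k\qquad(k\ge0).
\]
This function is nonincreasing, and $\Theta(0)=\Phi_0$ by rearrangement.
Apply Lemma~\ref{lem:transplant} to $\ell^{-\beta}v(x/\ell)$ with
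$\ell^\beta=\eps$, so that $\ell^a=\eps^q$. We obtain
\begin{equation}\label{eq:ball}
 \Phi_\eps\ge\Theta(\tau_\Omega\eps^q),\qquad
 \int_{B_R}F_\eps(u)\le\Theta(R^{-a}\eps^q)
 \quad\text{for }u\in\mathcal R\cap W_0^{1,p}(B_R).
\end{equation}

The existence and decay of maximizers for $\Phi_0$ go back to
Flucher--M\"uller~\cite{FM98,FM}. The next proof includes the part that
we need.

\begin{lemma}\label{lem:Theta}
The set $\mathcal M$ is nonempty, the minimum defining $C_F$ is attained,
and $0<C_F<\infty$. Moreover,
\[
 \Theta(k)=\Phi_0-C_Fk+o(k)\qquad\text{as }k\downarrow0.
\]
\end{lemma}

\begin{proof}
Let $v_j\in\mathcal R$ with $\int F(v_j)\to\Phi_0$. Along a subsequence,
$v_j\to v\in\mathcal R$ weakly and a.e., and the limits
\[
 e_0=\lim_{N\to\infty}\lim_{j\to\infty}E(v_j\wedge N^{-1}),\qquad
 e_\infty=\lim_{N\to\infty}\lim_{j\to\infty}E((v_j-N)_+)
\]
exist, with $N$ running through the integers. Lower semicontinuity gives
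$E(v)\le1-e_0-e_\infty$. By~\eqref{eq:F-condition}, there is
$\alpha\in(0,\Phi_0)$ such that, for large $N$,
\[
 F(t)\le\alpha S^{s/p}t^s\quad(t\le N^{-1}),\qquad
 F(t)\le\alpha S^{s/p}(t-N)^s\quad(t\ge N^2).
\]
On these two ranges of values we use~\eqref{eq:sobolev}. The remaining
sets $\{N^{-1}<v_j<N^2\}$ lie in a fixed ball, and there we use upper
semicontinuity and Fatou's lemma. The result is
\[
 \Phi_0\le\alpha(e_0+e_\infty)+\int F(v)
 \le\alpha(e_0+e_\infty)+\Phi_0E(v).
\]
Hence $e_0=e_\infty=0$, $E(v)=1$ and $v\in\mathcal M$. In particular,
$v_j\to v$ in $L^s$, so $(F(v_j)-F(v))_+\to0$ in $L^1$. Since the
integrals converge, $F(v_j)\to F(v)$ in $L^1$.

Next let $v\in\mathcal M$, and put $e(r)=\int_{|x|>r}|\nabla v|^p$.
Applying~\eqref{eq:sobolev} to $v\wedge v(r)$ gives
$\int_{|x|>r}F(v)\le Ce(r)^{s/p}$. Let $\tilde v$ equal $v$ in $B_r$ and
$v(r)(r/|x|)^a$ outside $B_r$. This is the extension of least energy.
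By~\eqref{eq:F-sobolev},
\[
 \Phi_0-Ce(r)^{s/p}\le\int F(\tilde v)\le\Phi_0E(\tilde v).
\]
Thus $E(v)-E(\tilde v)\le Ce(r)^{s/p}$. By uniform convexity of $L^p$,
we have $E(v-\tilde v)=o(e(r))$ as $r\to\infty$. Therefore
$e(2r)=(2^{-a}+o(1))e(r)$, and $e(r)=O(r^{-b})$ for every $b<a$.
Choosing $b$ with $bs/p>a$ shows that $\int|x|^aF(v)<\infty$.

By~\eqref{eq:weight},
\[
 \Phi_0-\Theta(k)\le\frac{n+a}a\,k\int|x|^aF(v)
 \qquad\text{for every }v\in\mathcal M.
\]
Conversely, let $k_j\downarrow0$, and choose $v_j\in\mathcal R$ with
$\int F(v_j)W_{k_j}\ge\Theta(k_j)-k_j^2$. Then
$\int F(v_j)\to\Phi_0$. By the first paragraph, along a subsequence,
$F(v_j)\to F(v_*)$ a.e.\ for some $v_*\in\mathcal M$. Fatou's lemma
gives
\[
 \liminf_{j\to\infty}\frac{\Phi_0-\Theta(k_j)}{k_j}
 \ge\liminf_{j\to\infty}\int F(v_j)\frac{1-W_{k_j}}{k_j}
 \ge\frac{n+a}a\int|x|^aF(v_*)>0.
\]
The last two displays prove the lemma.
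\end{proof}

\subsection{Capacity of concentrating sets}

The following estimate makes no assumption on the diameters of the sets.
This matters because level sets of almost maximizers may have small
distant components.

\begin{proposition}[An asymptotic isocapacitary inequality]
\label{prop:capacity}
Let $A_j\subset\Omega$ have positive measure and finite capacity.
Suppose that
$|A_j|^{-1}\mathbf 1_{A_j}\,dx\rightharpoonup\delta_{x_0}$, where
$x_0\in\overline\Omega$. Then
\[
 \liminf_{j\to\infty}\kappa(A_j)\ge\tau(x_0).
\]
\end{proposition}

\begin{proof}
Suppose first that $x_0\in\Omega$. We may assume that $\kappa(A_j)$ has
a finite limit. Omitting the index, write $\rho=\rho(A)$, $m=m(A)$,
$z=z_A$ and $v=mz$. Since $\rho\to0$, we have $m\rho^a\to1$, that is,
$\capa(A)\sim\gamma\rho^{n-p}$. Lemma~\ref{lem:stability} provides
points $y=y_j$ with $|A\setminus B_\rho(y)|=o(|A|)$, and necessarily
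$y_j\to x_0$. Let $z^0$ and $z^1$ be the minimizers for
$A\cap B_\rho(y)$ and $A\cap B_{2\rho}(y)$, and put $v^1=mz^1$.

The function $v^1$ is $p$-harmonic in
$\Omega\setminus\overline{B_{2\rho}(y)}$, and comparison gives
$v^1\le2^a|x-y|^{-a}$. Along a subsequence, it converges locally
uniformly in $\overline\Omega\setminus\{x_0\}$ to $\theta G_{x_0}$ for
some $\theta\ge0$. As in~\eqref{eq:flux},
\begin{equation}\label{eq:v1-flux}
 E(v^1\wedge T)=\gamma_1T\quad(0\le T\le m),\qquad
 \gamma_1=m^{p-1}E(z^1)\le\gamma.
\end{equation}
By lower semicontinuity and~\eqref{eq:G-flux}, we have $\theta\le1$.

We next show that
\begin{equation}\label{eq:in-measure}
 \varphi:=(v-v^1)_+\wedge1\longrightarrow0\qquad\text{in }L^1(\Omega).
\end{equation}
We have $E(z^0)\le E(z)$, while~\eqref{eq:isocap} applied to
$A\cap B_\rho(y)$ gives $E((z+z^0)/2)\ge(1-o(1))E(z)$.
Uniform convexity yields $E(z-z^0)=o(E(z))$. The function $\varphi$
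vanishes on $A\cap B_{2\rho}(y)$. On the rest of $A$, we have
$z-z^0\ge1-2^{-a}$, because $z^0\le(\rho/|x-y|)^a$. Hence
$\varphi\le C|z-z^0|$ a.e.\ on $A$. By~\eqref{eq:vi} and H\"older's
inequality,
\[
 \langle v^1,\varphi\rangle=0,\qquad
 \langle v,\varphi\rangle\le Cm^{p-1}E(z)^{1/q}E(z-z^0)^{1/p}=o(1).
\]
Subtracting, and using the monotonicity of $X\mapsto|X|^{p-2}X$, we
obtain
\begin{equation}\label{eq:monotone}
 \int_{\{0<v-v^1<1\}}(|\nabla v|+|\nabla v^1|)^{p-2}
 |\nabla v-\nabla v^1|^2\longrightarrow0.
\end{equation}

Fix $K>1$ and put $\psi=(v\wedge K-v^1)_+\wedge1$. It agrees with
$\varphi$ on $\{v<K\}$. On $\{v<K,\ 0<v-v^1<1\}$, both $\nabla v$ and
$\nabla v^1$ are bounded in $L^p$, by~\eqref{eq:flux}
and~\eqref{eq:v1-flux}. Thus~\eqref{eq:monotone}, together with
H\"older's inequality if $p<2$, gives
$\int_{\{v<K\}}|\nabla\psi|^p\to0$. On $\{v\ge K\}$, we have
$|\nabla\psi|\le|\nabla v^1|\mathbf 1_{\{K-1<v^1<K\}}$, and the $L^p$
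norm of this function is at most $\gamma^{1/p}$. Moreover,
$|\{v\ge K\}|\le CK^{-n/a}$ by~\eqref{eq:isocap} and~\eqref{eq:flux}.
Poincar\'e's inequality in $W_0^{1,1}(\Omega)$ now gives
\[
 \limsup_{j\to\infty}\|\varphi\|_1\le CK^{-n/(aq)}+CK^{-n/a}.
\]
Letting $K\to\infty$ proves~\eqref{eq:in-measure}.

Since $v^1\to\theta G_{x_0}$ a.e.\ and $\theta\le1$, it follows
from~\eqref{eq:in-measure} that
\[
 \limsup_{j\to\infty}|\{v>T\}|\le|\{G_{x_0}\ge T\}|
 \qquad\text{for every fixed }T>0.
\]
We now truncate $v$ at height $T$. By~\eqref{eq:flux}, the function
$(v-T)_+$ has energy $\gamma(m-T)$, and it equals $m-T$ on $A$.
Hence~\eqref{eq:isocap} gives $m-T\le\rho^{-a}-\rho(\{v>T\})^{-a}$.
Consequently,
\[
 \lim_{j\to\infty}\kappa(A_j)\ge\rho(\{G_{x_0}\ge T\})^{-a}-T.
\]
By~\eqref{eq:robin}, the right-hand side tends to $\tau(x_0)$ as
$T\to\infty$.

Finally, let $x_0\in\partial\Omega$. For small $\eta>0$, apply the case
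just proved in the $\eta$-neighborhood of $\Omega$. Enlarging the domain
does not increase $\kappa(A_j)$, and~\eqref{eq:tau-boundary} holds in
these neighborhoods with uniform constants. Therefore
$\liminf\kappa(A_j)\ge c\eta^{-a}-C$. Letting $\eta\downarrow0$ completes
the proof.
\end{proof}

\subsection{Height truncation}

\begin{lemma}[Replacement of the tail]\label{lem:height}
Let $0\le u\in W_0^{1,p}(\Omega)$ with $E(u)\le1$, and let $h>0$.
Suppose that $A=\{u>h\}$ has positive measure, and put
$e=E(u\wedge h)$. Then
\begin{gather}
 0\le e-\gamma h^p\rho(A)^{n-p}
 \le C\Bigl(\Phi_0-\int_\Omega F_\eps(u)+e^{s/p}\Bigr),
 \label{eq:height-1}\\
 \int_\Omega F_\eps(u)\le\Theta(\kappa(A)\eps^q)+Ce^{s/p},
 \label{eq:height-2}
\end{gather}
where $C$ depends only on $n,p,F$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(A)$, and denote symmetric decreasing rearrangement by
$\star$. For $0\le k<\rho^{-a}$, set
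\[
 u_k=\bigl((u-h)_+\bigr)^\star
 +h\min\Bigl\{1,\frac{(|x|^{-a}-k)_+}{\rho^{-a}-k}\Bigr\}.
\]
The gradient of the first term vanishes outside $B_\rho$, and that of
the second vanishes inside. Hence
\[
 E(u_k)\le1-e+\gamma h^p(\rho^{-a}-k)^{1-p}.
\]
The restrictions $u_k|_{B_\rho}$ and $u|_A$ are equimeasurable.
Applying~\eqref{eq:sobolev} to $u\wedge h$, we obtain
\[
 \int_{\R^n}F_\eps(u_k)\ge\int_AF_\eps(u)
 \ge\int_\Omega F_\eps(u)-Ce^{s/p}.
\]
For $k=0$, these estimates, \eqref{eq:isocap} and~\eqref{eq:F-sobolev}
give~\eqref{eq:height-1}. For $k=\kappa(A)$, the definition
\eqref{eq:kappa} gives
$\gamma h^p(\rho^{-a}-k)^{1-p}=h^p\capa(A)\le e$. Thus
$u_k\in\mathcal R$, and $u_k$ vanishes outside the ball of radius
$k^{-1/a}$. Now~\eqref{eq:height-2} follows from~\eqref{eq:ball}.
\end{proof}

\begin{proposition}[Upper bound at the concentration point]
\label{prop:upper}
Let $\eps_j\downarrow0$, and let $0\le u_j\in W_0^{1,p}(\Omega)$ satisfy
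$E(u_j)\le1$ and $\int_\Omega F_{\eps_j}(u_j)\ge\Phi_0-C\eps_j^q$.
Then, along a subsequence,
$|\nabla u_j|^p\,dx\rightharpoonup\delta_{x_0}$ with $x_0\in\Omega$, and
\[
 \int_\Omega F_{\eps_j}(u_j)\le\Phi_0-C_F\tau(x_0)\eps_j^q+o(\eps_j^q).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:F-sobolev}, $E(u_j)\to1$. The function
$e_j(h)=E(u_j\wedge h)$ is continuous and nondecreasing, with
$e_j(0)=0$ and limit $E(u_j)$ at infinity. If $e_j(h)<E(u_j)$, then
$\{u_j>h\}$ has positive measure, and~\eqref{eq:height-1} gives
\begin{equation}\label{eq:levels}
 0\le e_j(h)-\gamma h^p\rho(\{u_j>h\})^{n-p}
 \le C\bigl(\eps_j^q+e_j(h)^{s/p}\bigr).
\end{equation}
Fix $\vartheta\in(p/s,1)$, and choose $h_j$ with
$e_j(h_j)=\eps_j^{q\vartheta}$. Put $A_j=\{u_j>h_j\}$ and
$\rho_j=\rho(A_j)$. By~\eqref{eq:levels},
\begin{equation}\label{eq:round}
 e_j(h_j)\sim\gamma h_j^p\rho_j^{n-p}.
\end{equation}
Comparing this with~\eqref{eq:isocap} for $R=\rho(\Omega)$, we find that
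$\rho_j\to0$. Hence $u_j\to0$ in measure, and therefore in
$L^p(\Omega)$.

We first locate the energy, by the argument of Lions~\cite{Lions} as
used in~\cite{FM}. Along a subsequence, let
$|\nabla u_j|^p\,dx\rightharpoonup\omega$ and
$\Phi_0^{-1}F_{\eps_j}(u_j)\,dx\rightharpoonup\pi$. Both limits are
probability measures on $\overline\Omega$. Apply~\eqref{eq:F-sobolev} to
$\chi u_j$, where $\chi$ is a cutoff equal to one near a compact set
$K$. Since $u_j\to0$ in $L^p$, this gives $\pi(K)\le\omega(K)^{s/p}$.
By inner regularity, the same holds for Borel sets. As $s>p$, every
finite Borel partition of $\overline\Omega$ has a member of full
$\omega$-measure. Hence $\omega=\delta_{x_0}$ for some
$x_0\in\overline\Omega$.

We claim that the sets $A_j$ concentrate at the same point. Take
$\eta=2^{-n-2}$ in Lemma~\ref{lem:stability}. By~\eqref{eq:levels}, we
can fix $b\in(0,1/2)$ so small that, for large $j$,
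\[
 e_j(h)\le(1+\eta')\gamma h^p\rho(\{u_j>h\})^{n-p}
 \qquad\text{for }h_j\le h\le h_j',
\]
where $h_j'$ is chosen with $e_j(h_j')=b$. For these heights,
Lemma~\ref{lem:stability} applies to $u_j\wedge h$ and to every
measurable set lying between $\{u_j>h\}$ and $\{u_j\ge h\}$.
Since Lebesgue measure has no atoms, there is a finite chain of such
sets
\[
 A_j=A^0\supset A^1\supset\dots\supset A^N=\{u_j>h_j'\}
\]
with $\rho(A^i)=2^{-i}\rho_j$ for $i<N$ and
$\rho(A^N)\ge\rho(A^{N-1})/2$. Let $B^i$ be a ball of radius
$\rho(A^i)$ with $|A^i\setminus B^i|\le\eta|A^i|$. Each of $B^i$ and
$B^{i+1}$ contains at least three quarters of $A^{i+1}$, so consecutive
balls meet. The centers of $B^0$ and $B^N$ are therefore at most
$4\rho_j$ apart.

Fix $r>0$, and let $\chi$ be a Lipschitz cutoff that vanishes near $x_0$
and equals one outside $B_r(x_0)$. Then $E(\chi u_j)\to0$.
By~\eqref{eq:isocap} and the choice of $h_j'$,
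\[
 \gamma(h_j')^p\rho\bigl(A^N\setminus B_r(x_0)\bigr)^{n-p}\to0,\qquad
 \gamma(h_j')^p\rho(A^N)^{n-p}\ge b/2.
\]
Thus $B^N$ meets $B_r(x_0)$ for large $j$. Since $r$ is arbitrary, the
centers of $B^N$, and hence those of $B^0$, tend to $x_0$.
By~\eqref{eq:round} and Lemma~\ref{lem:stability}, all but a fraction
$o(1)$ of $A_j$ lies in a ball of radius $\rho_j$, and this ball meets
$B^0$. This proves that
$|A_j|^{-1}\mathbf 1_{A_j}\,dx\rightharpoonup\delta_{x_0}$.

Now let $0<k<\tau(x_0)$. Proposition~\ref{prop:capacity} gives
$\kappa(A_j)\ge k$ for large $j$. Since $\vartheta s/p>1$, we have
$e_j(h_j)^{s/p}=o(\eps_j^q)$. By~\eqref{eq:height-2} and
Lemma~\ref{lem:Theta},
\[
 \int_\Omega F_{\eps_j}(u_j)\le\Theta(k\eps_j^q)+o(\eps_j^q)
 =\Phi_0-C_Fk\eps_j^q+o(\eps_j^q).
\]
If $x_0\in\partial\Omega$, then $k$ can be arbitrarily large, contrary
to the hypothesis. Hence $x_0\in\Omega$, and we conclude by letting
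$k\uparrow\tau(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:Theta} gives the assertions about $C_F$. Together
with~\eqref{eq:ball}, it shows that
\[
 \Phi_\eps\ge\Phi_0-C_F\tau_\Omega\eps^q+o(\eps^q).
\]
Let $\eps_j\downarrow0$, and let $u_j$ be admissible with
$\int_\Omega F_{\eps_j}(u_j)=\Phi_{\eps_j}+o(\eps_j^q)$.
By Proposition~\ref{prop:upper}, along a subsequence,
$|\nabla u_j|^p\,dx\rightharpoonup\delta_{x_0}$ and
\[
 \Phi_{\eps_j}\le\Phi_0-C_F\tau(x_0)\eps_j^q+o(\eps_j^q).
\]
Since $C_F>0$, the two bounds force $\tau(x_0)=\tau_\Omega$.
The sequence was arbitrary, so both the expansion and the statement on
weak limits follow.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AE} S.~Angeloni and P.~Esposito, The quasi-linear
Brezis--Nirenberg problem in low dimensions, \emph{J. Funct. Anal.}
\textbf{286} (2024), 110176.

\bibitem{AP} F.~V. Atkinson and L.~A. Peletier, Elliptic equations with
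nearly critical growth, \emph{J. Differential Equations} \textbf{70}
(1987), 349--365.

\bibitem{Aubin} T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de
Sobolev, \emph{J. Differential Geom.} \textbf{11} (1976), 573--598.

\bibitem{BP} H.~Brezis and L.~A. Peletier, Asymptotics for elliptic
equations involving critical growth, in \emph{Partial Differential
Equations and the Calculus of Variations}, Vol.~I, Birkh\"auser, 1989,
149--192.

\bibitem{DMS} M.~Degiovanni, A.~Musesti and M.~Squassina, On the
regularity of solutions in the Pucci--Serrin identity, \emph{Calc. Var.
Partial Differential Equations} \textbf{18} (2003), 317--334.

\bibitem{DHR} O.~Druet, E.~Hebey and F.~Robert, \emph{Blow-up Theory for
Elliptic PDEs in Riemannian Geometry}, Princeton University Press, 2004.

\bibitem{Flucher} M.~Flucher, \emph{Variational Problems with
Concentration}, Birkh\"auser, 1999.

\bibitem{FGM} M.~Flucher, A.~Garroni and S.~M\"uller, Concentration of
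low energy extremals: identification of concentration points,
\emph{Calc. Var. Partial Differential Equations} \textbf{14} (2002),
483--516.

\bibitem{FM98} M.~Flucher and S.~M\"uller, Radial symmetry and decay
rate of variational ground states in the zero mass case, \emph{SIAM J.
Math. Anal.} \textbf{29} (1998), 712--719.

\bibitem{FM} M.~Flucher and S.~M\"uller, Concentration of low energy
extremals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
\textbf{16} (1999), 269--298.

\bibitem{FW} M.~Flucher and J.~Wei, Semilinear Dirichlet problem with
nearly critical exponent, asymptotic location of hot spots,
\emph{Manuscripta Math.} \textbf{94} (1997), 337--346.

\bibitem{FKK} R.~L. Frank, T.~K\"onig and H.~Kova\v r\'ik, Energy
asymptotics in the Brezis--Nirenberg problem: the higher-dimensional
case, \emph{Math. Eng.} \textbf{2} (2020), 119--140.

\bibitem{FMP} N.~Fusco, F.~Maggi and A.~Pratelli, Stability estimates
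for certain Faber--Krahn, isocapacitary and Cheeger inequalities,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{8} (2009),
51--71.

\bibitem{GP} J.~Garc\'ia Azorero and I.~Peral Alonso, On limits of
solutions of elliptic problems with nearly critical exponent,
\emph{Comm. Partial Differential Equations} \textbf{17} (1992),
2113--2126.

\bibitem{GV} M.~Guedda and L.~V\'eron, Quasilinear elliptic equations
involving critical Sobolev exponents, \emph{Nonlinear Anal.} \textbf{13}
(1989), 879--902.

\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for
nonlinear elliptic equations involving critical Sobolev exponent,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{8} (1991),
159--174.

\bibitem{Hersch} J.~Hersch, Transplantation harmonique, transplantation
par modules, et th\'eor\`emes isop\'erim\'etriques, \emph{Comment. Math.
Helv.} \textbf{44} (1969), 354--366.

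\bibitem{KV} S.~Kichenassamy and L.~V\'eron, Singular solutions of the
$p$-Laplace equation, \emph{Math. Ann.} \textbf{275} (1986), 599--615.

\bibitem{KP} M.~C. Knaap and L.~A. Peletier, Quasilinear elliptic
equations with nearly critical growth, \emph{Comm. Partial Differential
Equations} \textbf{14} (1989), 1351--1383.

\bibitem{Lieberman} G.~M. Lieberman, Boundary regularity for solutions
of degenerate elliptic equations, \emph{Nonlinear Anal.} \textbf{12}
(1988), 1203--1219.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in
the calculus of variations. The limit case, I, \emph{Rev. Mat.
Iberoamericana} \textbf{1} (1985), no.~1, 145--201.

\bibitem{Palatucci} G.~Palatucci, $p$-Laplacian problems with critical
Sobolev exponent, \emph{Asymptot. Anal.} \textbf{73} (2011), 37--52.

\bibitem{Rey} O.~Rey, Proof of two conjectures of H.~Brezis and
L.~A. Peletier, \emph{Manuscripta Math.} \textbf{65} (1989), 19--37.

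\bibitem{Serrin} J.~Serrin, Local behavior of solutions of quasi-linear
equations, \emph{Acta Math.} \textbf{111} (1964), 247--302.

\bibitem{Takahashi} F.~Takahashi, On the location of blow up points of
least energy solutions to the Brezis--Nirenberg equation,
\emph{Funkcial. Ekvac.} \textbf{47} (2004), 145--166.

\bibitem{Talenti} G.~Talenti, Best constant in Sobolev inequality,
\emph{Ann. Mat. Pura Appl.} \textbf{110} (1976), 353--372.

\bibitem{ZZ} Y.~Zhou and W.~Zou, Sharp Sobolev inequalities on the
sphere: optimal powers and remainder estimates, arXiv preprint,
November 2026.

\end{thebibliography}
\end{document}
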